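\documentclass{article}
\usepackage{amsmath,amssymb,latexsym}
\newcommand\R{\mathbb{R}}
\newcommand\aff{\operatorname{aff}}
\newenvironment{pf}{\noindent{\bf Proof:}}{\hfill$\Box$\par\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{\bf Unlocking Chains in 4D in Linear Time,\\ and a Treewidth Threshold for Locking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that in every dimension $d\ge4$ a simple closed chain of $n$ links can be convexified in $O(n)$ moves. This is optimal, and replaces the $O(n^6)$ bound of Cocan and O'Rourke. For closed chains, open chains and trees, the moves can be computed on a real RAM in randomized linear time, or in deterministic subquadratic time. We also extend the theorem that chains and trees cannot lock: no linkage of treewidth at most $d-2$ locks in $\R^d$, while some linkage of treewidth $d-1$ does.
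\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Summary}
A {\em linkage\/} is a finite graph whose edges, or {\em links}, have prescribed positive lengths. A {\em configuration\/} draws the links in $\R^d$ as segments of those lengths. Call the vertices and links {\em cells}. A configuration is {\em simple\/} if any two cells with no vertex in common are drawn disjointly; equivalently, the drawing is an embedding. A linkage {\em can lock\/} if two of its simple configurations are not joined by a continuous motion through simple configurations.

Paths and cycles are called {\em open\/} and {\em closed chains}. An open chain is {\em straightened\/} by moving it onto a line, and a closed chain is {\em convexified\/} by moving it to a planar convex polygon, both while staying simple. A tree is also straightened by moving it onto a line. As in~\cite{CO}, its branches may come to rest along one another and then travel as a single link. Likewise a straight joint may be {\em frozen}, after which its two links count as one.

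In a {\em move}, at most four links change position, and each of them turns monotonically, parallel to a fixed plane. At most five joints of a chain are involved. This is a restricted form of the moves counted in~\cite{3D,CO}.

Chains cannot lock in the plane~\cite{CDR}, but trees can~\cite{Trees}, and in 3D chains lock as well~\cite{CJ,3D}. Cocan and O'Rourke~\cite{CO} proved that none of these lock when $d\ge4$. They straighten open chains and trees with $O(n)$ moves in $O(n^2)$ time, and convexify closed chains with $O(n^6)$ moves in $O(n^6\log n)$ time. We know of no later improvement of these bounds.

Throughout, $d\ge4$ is fixed and $n$ is the number of links. Our first result determines the order of the number of moves.

\begin{theorem}\label{t:moves}
In $\R^d$, every simple closed chain can be convexified in fewer than $22n$ moves, and every simple open chain or tree can be straightened in fewer than $4n$ moves. For both kinds of chain, $\Omega(n)$ moves are sometimes necessary.
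\end{theorem}

Time is measured on a real RAM with unit-cost arithmetic, square roots and comparisons.

\begin{theorem}\label{t:time}
The moves of Theorem~\ref{t:moves} can be computed in $O(n)$ space and
\begin{enumerate}
\item[(a)] in $O(n)$ time by a randomized algorithm that fails with probability $O(n^{-c})$, for any fixed $c$, or with probability $0$ if it may draw random reals;
\item[(b)] in $O(n)$ time deterministically, if the coordinates are given as fractions of integers;
\item[(c)] in $O(n^{2-\varepsilon})$ time deterministically for arbitrary real coordinates, where $\varepsilon=\varepsilon(d)>0$.
\end{enumerate}
\end{theorem}

The bounds in (a) and (b) are optimal. Part (b) uses unit-cost arithmetic on very large numbers, and is not a bound on bit complexity. We have not obtained deterministic linear time for arbitrary real coordinates.

Trees have treewidth $1$ and closed chains have treewidth $2$. Our last result places them in a general statement.

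\begin{theorem}\label{t:width}
No linkage of treewidth at most $d-2$ can lock in $\R^d$. There is a linkage of treewidth $d-1$ that can.
\end{theorem}

In particular, series-parallel linkages cannot lock in 4D. This theorem asserts the existence of motions and does not count moves. The table compares our results with the earlier ones.

\begin{center}
\begin{tabular}{|l|c|c|}\hline
 & \cite{CO} & This paper\\\hline\hline
Closed chains: moves & $O(n^6)$ & $\Theta(n)$\\\hline
Closed chains: time & $O(n^6\log n)$ & $O(n)$ rand., $O(n^{2-\varepsilon})$ det.\\\hline
Open chains, trees: time & $O(n^2)$ & $O(n)$ rand., $O(n^{2-\varepsilon})$ det.\\\hline
Cannot lock in $\R^d$ & chains, trees & treewidth $\le d-2$ (sharp)\\\hline
\end{tabular}
\end{center}

\subsection{Background}
\paragraph{Line tracking.}
When links may cross, Lenhart and Whitesides~\cite{LW} reconfigure a closed chain with $O(n)$ {\em line tracking\/} motions. In each, one vertex slides along a line while the elbows on either side of it open. A linear bound without crossings is known for planar polygons moving in 3D~\cite{3D}. Cocan and O'Rourke adapt line tracking to 4D by steering the two elbows around the other links with a general motion planner, at a cost of $O(n^5)$ moves per joint. We keep their outline of straightening and freezing one joint at a time, and their count of the elbow positions that one segment can obstruct.

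\paragraph{Empty planes.}
A line and a segment span at most three dimensions. So in 4D, almost every plane through a line misses all the links, except on that line. We put the two elbows into two such planes before line tracking starts, and then no steering is needed. Moreover, since almost every choice succeeds, the algorithm need hardly look at the obstacles. It was noted in~\cite{CO} that a random open chain presents no obstruction. For us the input is arbitrary, and the randomness lies in the motion.

\paragraph{Hinges.}
A graph of small treewidth can be viewed as a tree of rigid panels joined along hinges. Folding along the hinges is a standard way to lower the dimension of a configuration when crossings are allowed; see Belk and Connelly~\cite{BeC}. For Theorem~\ref{t:width} we show that collisions have codimension two among such foldings. We combine this with a motion in $\R^{2d}$ that goes back to Alexander~\cite{Al}; see also~\cite{BzC}.

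\section{Straightening Open Chains}
This section develops the two basic motions, turns and swings. They suffice for open chains and are reused later.

\subsection{Generic Choices}\label{s:generic}
A {\em generic choice\/} selects a point $z$ of a given open ball in $\R^d$, outside $O(n)$ nowhere dense {\em bad sets}. Each bad set must be defined by one of finitely many fixed first-order formulas over the reals. The parameters of the formula are the endpoints of one link, together with $O(1)$ {\em local\/} numbers that are common to all the bad sets of that choice. Every condition imposed below has this form.

To choose a direction, we use $z$ itself. To choose a point of a sphere $S$, we take the point of $S$ nearest to $z$. The nearest-point map is continuous and open off a proper flat, so we can avoid nowhere dense subsets of $S$ in this way. For now we only count generic choices. Section~\ref{s:time} explains how to make them.

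\subsection{Geometric Intersections}
\begin{lemma}\label{l:plane}
Let $A$ be a line. For a generic vector $e$, the plane $A+\R e$ meets the links only in points of $A$.
\end{lemma}
\begin{pf}
If $A+\R e$ meets a link $\sigma$ off $A$, then $e$ is parallel to $\aff(A\cup\sigma)$. This flat has dimension at most $3<d$.
\end{pf}

The next lemma concerns a segment rotating about a flat. It extends the intersection of a segment with a cone studied in~\cite{CO}.

\begin{lemma}\label{l:cone}
Let $F$ be a flat of codimension at least two, let $c:[0,1]\to F$ and $h:[0,1]\to\R$ be affine maps, and let $\sigma$ be a segment or a point. Let $Y$ be the set of unit vectors $y$ normal to $F$ for which
\[
\{c(s)+h(s)y : h(s)\ne0\}
\]
meets $\sigma$. Then $Y$ lies on a great circle. Moreover $|Y|\le2$, unless
\begin{quote}
$(*)$ $c$ is a constant $c_0$, the orthogonal projection of $\sigma$ to $F$ is $\{c_0\}$, and $\dim\aff(F\cup\sigma)=\dim F+2$.
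\end{quote}
\end{lemma}
\begin{pf}
Parametrize $\sigma$ affinely as $g(t)+\nu(t)$, with $g(t)\in F$ and $\nu(t)$ normal to $F$. An intersection means that
\[
g(t)=c(s),\qquad \nu(t)=h(s)y,\qquad h(s)\neq 0 .
\]
Thus $y=\pm\nu(t)/|\nu(t)|$ lies in the span of $\nu(0)$ and $\nu(1)$. This proves the first claim, and also the second if these vectors are dependent.

Suppose they are independent. Then $\dim\aff(F\cup\sigma)=\dim F+2$, and $|\nu(t)|^2$ is a polynomial of degree two with no real root. If $c$ is not constant, the first equation forces $s=\psi(t)$ for an affine function $\psi$. The equation $|\nu(t)|^2=h(\psi(t))^2$ is not an identity, since its right side is constant or has a real root. So it has at most two solutions $t$, and each determines $y$. If $c\equiv c_0$ but $g\not\equiv c_0$, at most one $t$ is possible, giving at most two vectors $y$. The remaining case is $(*)$.
\end{pf}

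\subsection{Turns and Swings}
\begin{lemma}[Turning]\label{l:turn}
Let $w$ be a leaf with neighbor $x$. One move turns $xw$ to a generic direction, keeping the configuration simple. Two moves turn it to any prescribed position $xw'$, and the configuration is simple until, possibly, the last instant.
\end{lemma}
\begin{pf}
Choose a generic $e$ satisfying Lemma~\ref{l:plane} for the line $A$ through $x$ and $w$. Rotate the link along the shorter arc to the direction $e$. Once it has started, the link minus $x$ lies in $(A+\R e)\setminus A$, where there is no other link. For the second claim, require $e$ to satisfy Lemma~\ref{l:plane} for the line through $x$ and $w'$ as well, and continue from the direction $e$ to $w'$ in the same way.
\end{pf}

Let $x$ be a vertex of degree two, with neighbors $a$ and $b$, whose joint is not straight. By simplicity $a,x,b$ are not collinear. If all other vertices are held fixed, the positions for $x$ form a sphere $S$ of dimension $d-2\ge2$ about the line $ab$. A position $y\in S$ is {\em blocked\/} if another link meets the elbow $ay\cup yb$ at a point other than $a$ or $b$. The unblocked positions are those giving simple configurations.

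A {\em swing\/} moves $x$ along an arc of a circle in $S$. Both $a$ and $b$ project to the center of the circle, so both links turn parallel to its plane. Hence a swing is one move.

Call $x$ {\em oblique\/} if $axb$ is a nondegenerate triangle with no right angle at $a$ or $b$. For link lengths $\ell$ and $\ell'$, this says that
\begin{equation}\label{e:oblique}
|ab|\notin\left\{\ell+\ell',\ |\ell-\ell'|,\ \sqrt{|\ell^2-\ell'^2|}\right\}.
\end{equation}

\begin{lemma}[Swinging]\label{l:swing}
Suppose the configuration is simple and $x$ is not straight.
\begin{enumerate}
\item[(i)] If $x$ is oblique, one swing through simple configurations takes it to any given unblocked position, or to a generic position. This needs $O(1)$ generic choices and $O(1)$ further time.
\item[(ii)] In any case, one such swing takes $x$ to a generic position. This needs one generic choice and time linear in the current number of links.
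\end{enumerate}
\end{lemma}
\begin{pf}
(i) Apply Lemma~\ref{l:cone} to each link of the elbow, with $F$ the line $ab$. Neither link is perpendicular to $F$, so $c$ is not constant. Each other link therefore blocks at most four positions, and a generic position is unblocked.

Let $y\ne x$ be unblocked, and swing along the circle through $x$, $y$ and a generic third point $z\in S$. This circle contains a blocked point $w$ only if $z$ lies on the circle through $x,y,w$. That circle is nowhere dense in $S$.

(ii) Let $\delta>0$ be the least distance between one of the cells $x$, $ax$, $xb$ and a cell sharing no vertex with it. The configuration stays simple as long as $x$ is displaced by less than $\delta/2$. Make the generic choice in the ball of radius $\delta/4$ about $x$. The resulting point of $S$ is within $\delta/2$ of $x$, and we swing to it along the shorter great arc.
\end{pf}

We call the swings of part (ii) {\em careful}. They are needed because, when $d=4$, a link perpendicular to $ab$ can be caged by obstacles lying in its hyperplane of rotation.

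Two kinds of subset of $S$ are nowhere dense, and so can be avoided by a generic swing:
\begin{enumerate}
\item[(S1)] the points in a given flat of dimension at most two;
\item[(S2)] the points at a given distance from a given point off the line $ab$.
\end{enumerate}
Indeed, the first set lies on a circle, and the second lies in a proper hyperplane section of $S$.

\subsection{Algorithm 1}
Let $w,x,y$ be the first three vertices of an open chain.

\begin{center}
\fbox{\begin{minipage}{0.9\linewidth}
{\bf Algorithm 1: Open Chains}\\
{\sf repeat until} one link remains:\\
\hspace*{3mm}1: Turn $xw$ to a generic direction, making $x$ oblique.\\
\hspace*{3mm}2: Swing $x$ out of $\aff(\{y\}\cup\sigma)$, for all links $\sigma\ne wx,xy$.\\
\hspace*{3mm}3: Turn $xw$ onto the extension of $yx$, and freeze $x$.
\end{minipage}}
\end{center}

Step~1 is possible because (\ref{e:oblique}) excludes only three values of $|wy|$. Step~2 is possible by Lemma~\ref{l:swing}(i) and (S1). After it, the line $yx$ meets the links $\sigma\neq wx,xy$ only at $y$. So the target of Step~3 is free, and Lemma~\ref{l:turn} reaches it. Each iteration removes a link using four moves, $O(1)$ generic choices and $O(1)$ further time.

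\section{Straightening Trees}
Root the tree at a leaf, and visit the vertices that are not leaves in postorder.

\begin{center}
\fbox{\begin{minipage}{0.9\linewidth}
{\bf Algorithm 2: Trees}\\
{\sf for each} such vertex $x$, with parent $y$:\\
\hspace*{3mm}1: Turn every child link of $x$ onto a longest one, $xw$, and merge.\\
\hspace*{3mm}2: Apply Steps 1--3 of Algorithm 1 to $w,x,y$.
\end{minipage}}
\end{center}

When $x$ is visited, all its children are leaves. In Step~1 each turned link lands inside $xw$, so by Lemma~\ref{l:turn} it touches nothing else. Merging leaves a simple tree with one link fewer. In Step~2 the vertex $x$ has degree two, and the analysis of Algorithm~1 made no use of how the other links are connected. Afterwards $w$ is a leaf child of $y$. Each link removed costs at most four moves, so the total is less than $4n$. There are $O(n)$ generic choices and $O(n)$ further work.

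\section{Convexifying Closed Chains}
First freeze all straight joints. Write $m$ for the current number of links, and index the vertices modulo $m$. Simplicity implies $m\ge3$, and if $m=3$ we are done.

\begin{center}
\fbox{\begin{minipage}{0.9\linewidth}
{\bf Algorithm 3: Closed Chains}\\
{\sf while} $m\ge4$:\\
\hspace*{3mm}1: Make all joints oblique.\\
\hspace*{3mm}2: {\sf if} $m=4$, convexify the quadrilateral and stop.\\
\hspace*{3mm}3: Swing two adjacent elbows into empty planes.\\
\hspace*{3mm}4: Track a line until an elbow is straight, and freeze it.
\end{minipage}}
\end{center}

\subsection{Making the Joints Oblique}
When a vertex $v_i$ swings, the only angles that change are those at $v_{i-1}$ and $v_{i+1}$. The distance $|v_iv_{i+2}|$ either is constant during the swing or, by (S2), can be made to avoid the three values in (\ref{e:oblique}). The same holds for $|v_iv_{i-2}|$. We impose this on every generic swing. Such a swing then leaves oblique joints oblique, and leaves no joint straight.

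\begin{lemma}\label{l:repair}
If $m\ge4$ and no joint is straight, generic swings of $v_{i-1}$ and then $v_i$ make $v_{i+1}$ oblique.
\end{lemma}
\begin{pf}
By (S1), the first swing takes $v_{i-1}$ off the line $v_{i+1}v_{i+2}$. Then $v_{i+2}$ is off the axis $v_{i-1}v_{i+1}$ of the second swing, and (S2) applies to $|v_iv_{i+2}|$.
\end{pf}

We say that these two swings {\em repair\/} $v_{i+1}$. They need not be careful if $v_{i-1}$ and $v_i$ are already oblique. So, initially, repairing all joints in cyclic order takes at most $2n$ swings, of which at most three are careful. Obliqueness propagates around the chain from the first two joints.

\subsection{Line Tracking in Two Planes}
We first check that planar line tracking consists of few moves.

\begin{lemma}\label{l:mono}
Let an elbow move in a fixed plane, with one end fixed and the other sliding along a line so that the distance between the ends increases. Suppose the elbow is not collinear before the last instant. Then each of its two links reverses its sense of rotation at most twice.
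\end{lemma}
\begin{pf}
In suitable coordinates $\ell u+\ell'u'=(\xi,\eta)$, where $u,u'$ are the unit vectors along the links, $\eta$ is constant, and $\xi\ge0$ increases. Let $\theta$ be the polar angle of $u$. Differentiating in $\xi$ and taking the inner product with $u'$ gives
\[
\ell\,\frac{d\theta}{d\xi}\,(u^\perp\cdot u')=(1,0)\cdot u' .
\]
So $d\theta/d\xi$ vanishes only when $u'=(0,\pm1)$. In that case $\xi^2+(\eta\mp\ell')^2=\ell^2$, which holds for at most two values $\xi\ge 0$. The other link is symmetric.
\end{pf}

Thus the simultaneous motion of two such elbows splits into at most nine moves, at times given by explicit formulas.

\begin{lemma}\label{l:round}
If $m\ge5$ and all joints are oblique, then at most $12$ moves straighten at least one joint, keeping the chain simple. This needs $O(1)$ generic choices and $O(1)$ further time. After the straight joints are frozen, all joints but at most four consecutive ones are still oblique.
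\end{lemma}
\begin{pf}
Take five consecutive vertices $v_0,\dots,v_4$, and put $\ell_i=|v_iv_{i+1}|$. Choose any joint as $v_1$, and orient the chain so that $\ell_0\le\ell_1$. Only $v_1,v_2,v_3$ will move. Call the links outside the path $v_0\cdots v_4$ {\em fixed}.

\medskip\noindent{\em Clearing two lines.}
Swing $v_2$ generically. By (S1) we may take it off the line $v_0v_4$, and out of $\aff(\{v_0\}\cup\sigma)$ and $\aff(\{v_4\}\cup\sigma)$ for every fixed link $\sigma$. Now the line $A_0=v_0v_2$ meets the fixed links only at $v_0$, and the line $A_4=v_4v_2$ meets them only at $v_4$. All joints are still oblique.

\medskip\noindent{\em Choosing the tracking line.}
Let $a_0,a_4$ be the unit vectors along $v_2-v_0$ and $v_2-v_4$. They are not parallel. Choose $e$ generically in the open ball with center $a_0+a_4$ and radius $1+a_0\cdot a_4$, so that
\[
e\cdot a_0>0,\qquad e\cdot a_4>0 .
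\]
We require that $e$ is not in the span of $a_0,a_4$, and that it satisfies Lemma~\ref{l:plane} for both $A_0$ and $A_4$. Set
\[
L=v_2+\R e,\qquad \Pi_0=A_0+\R e,\qquad \Pi_4=A_4+\R e .
\]
Then $\Pi_0\cap\Pi_4=L$. The fixed links meet $\Pi_0$ only at $v_0$, and meet $\Pi_4$ only at $v_4$. Let $H$ be the open halfplane of $\Pi_0$ that is bounded by $L$ and contains $v_0$.

\medskip\noindent{\em Placing the first elbow.}
Measure angles about $v_2$ in $\Pi_0$, starting from the direction $-e$ and turning through $H$. The vertex $v_0$ is seen at an angle $\psi\in(0,\pi/2)$, because $e\cdot(v_2-v_0)>0$. Let $\gamma$ be the angle of the triangle $v_0v_1v_2$ at $v_2$. Since $\ell_0\le\ell_1$, we have $\gamma<\pi/2$.

Our target for $v_1$ is its position in $\Pi_0$ at the angle $\psi+\gamma$. There the elbow, minus its ends, lies in $\Pi_0\setminus A_0$, so the target is unblocked. Swing $v_1$ to it by Lemma~\ref{l:swing}(i). As $0<\psi+\gamma<\pi$, we now have
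\begin{equation}\label{e:H}
v_0v_1\cup v_1v_2\subset H\cup\{v_2\}.
\end{equation}

\noindent{\em Placing the second elbow.}
Swing $v_3$ to either of its two positions in $\Pi_4$. The vertex $v_3$ is still oblique, since $|v_2v_4|$ has not changed. The target is unblocked: the fixed links meet $\Pi_4$ only at $v_4$, and by (\ref{e:H}) the first elbow meets $\Pi_4$ only at $v_2$.

\medskip\noindent{\em Tracking.}
Slide $v_2$ along $L$ in the direction $e$, keeping the two elbows in $\Pi_0$ and $\Pi_4$. Both $|v_0v_2|$ and $|v_4v_2|$ increase, so neither elbow folds. Stop as soon as one of them is straight.

Throughout this motion $v_1$ is at the angle $\psi+\gamma$, where $0<\psi<\pi/2$ and $0\le\gamma<\pi/2$ for the same reasons as before. Hence (\ref{e:H}) persists, and the two elbows meet only at $v_2$. They meet the fixed links only at $v_0$ and $v_4$. So the chain stays simple. By Lemma~\ref{l:mono} the tracking takes at most nine moves, in addition to the three swings.

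At the end $v_1$ or $v_3$ is straight, or both are. None of $v_0,v_2,v_4$ is straight, since at each of them exactly one of the two links lies in the relevant plane: $\Pi_0$ for $v_0$, and $\Pi_4$ for $v_2$ and $v_4$. The joints outside $v_0,\dots,v_4$ are unchanged.
\end{pf}

After each application of Lemma~\ref{l:round} that leaves $m\ge4$, we repair the affected joints in order, using at most eight swings. If $m\ge6$, these joints are preceded by two oblique ones, and no careful swing is needed. If $m\le5$, a careful swing takes constant time.

\subsection{The Last Quadrilateral}
A quadrilateral cannot always be made a triangle, as a rhombus shows, so we treat $m=4$ separately. Swing $v_1$ into the plane of $v_0,v_2,v_3$, on the side of the line $v_0v_2$ opposite to $v_3$. This position is unblocked. Then pull $v_2$ directly away from $v_0$, keeping each elbow in its own halfplane.

If $\ell_0+\ell_1\ne\ell_2+\ell_3$, continue until one elbow is straight. The result is a nondegenerate triangle. If the two sums are equal, they exceed $\max_i\ell_i$, and we pull only until $|v_0v_2|\ge\max_i\ell_i$. The diagonal $v_0v_2$ is then a longest side of both triangles. Their angles at $v_0$ and $v_2$ are acute, so the quadrilateral is convex. Either case takes at most ten moves.

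\subsection{The Number of Moves}
Algorithm~3 applies Lemma~\ref{l:round} at most $n-4$ times, so it uses at most
\[
2n+(12+8)(n-4)+10<22n
\]
moves. It makes $O(n)$ generic choices and does $O(n)$ further work.

For the lower bound, send the vertices of an $n$-cycle to the corners of an equilateral triangle, with adjacent vertices at different corners. Perturb them slightly so that any four are affinely independent. The resulting chain is simple and all its angles are acute. A convex polygon has at most three acute angles, so at least $n-3$ angles must change. This requires at least $(n-3)/5$ moves. Deleting a link gives an open chain in which every angle must change. The same argument gives $\Omega(n)$ for any notion of move that involves a bounded number of joints. This proves Theorem~\ref{t:moves}.

\section{Making the Generic Choices}\label{s:time}
Each algorithm needs $O(n)$ generic choices and $O(n)$ further time and space. To prove Theorem~\ref{t:time}, we reduce a choice to the selection of one number. Write $\lambda$ for the local numbers of the choice, and identify a link $\sigma$ with a point of $\R^{2d}$.

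\begin{lemma}\label{l:poly}
For each kind of generic choice there is a fixed finite list of integer polynomials $g_j(\lambda,\sigma;t)$ with the following property. Suppose that $t\in\R$ is not a root of any nonzero polynomial $g_j(\lambda,\sigma;\cdot)$, where $\sigma$ ranges over the current links. Then a valid choice can be computed from $t$ in constant time.
\end{lemma}
\begin{pf}
Parametrize the ball, with center $z_0$ and radius $\rho$, by
\[
z=z_0+\rho\,\zeta/\sqrt{1+|\zeta|^2},\qquad \zeta\in\R^d .
\]
By quantifier elimination~\cite{BCR}, whether $\zeta$ lies in the bad set of $\sigma$ is determined by the signs of a fixed list of integer polynomials $G_j(\lambda,\sigma;\zeta)$. Suppose that none of the nonzero polynomials $G_j(\lambda,\sigma;\cdot)$ vanishes at $\zeta$. Then all the signs are constant near $\zeta$. Since the bad set has empty interior, it does not contain $\zeta$.

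Now substitute $\zeta=(t,t^\Delta,\dots,t^{\Delta^{d-1}})$, where $\Delta$ exceeds all the degrees. Distinct monomials in $\zeta$ become distinct powers of $t$, so nonzero polynomials remain nonzero.
\end{pf}

So each choice excludes only $O(n)$ values of $t$.

\paragraph{Random choices.}
Draw $t$ uniformly from $\{1,\dots,N\}$, without evaluating any of the polynomials. Given that the earlier choices were valid, this one fails with probability $O(n/N)$. The total failure probability is $O(n^2/N)$, and $N=\lceil n^{c+2}\rceil$ suffices. A uniform $t\in[0,1]$ fails with probability $0$. This proves (a).

\paragraph{Rational input.}
We use the idea behind the Witness Theorem of Blum, Cucker, Shub and Smale~\cite{BCSS}: a number of large height is not a root of a polynomial of small height. The absolute multiplicative Weil height $\mathcal H$ of algebraic numbers has the following standard properties~\cite{BG}:
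\[
\mathcal H(\alpha\pm\beta)\le2\mathcal H(\alpha)\mathcal H(\beta),\qquad
\mathcal H(\alpha\beta^{\pm1})\le\mathcal H(\alpha)\mathcal H(\beta),\qquad
\mathcal H(\sqrt\alpha)\le\mathcal H(\alpha).
\]
A root of a nonzero polynomial $\sum\alpha_it^i$ has height at most $2\prod\mathcal H(\alpha_i)$. A reduced fraction $a/b$ has height $\max(|a|,|b|)$.

We maintain an integer $K\ge2$ that bounds the heights of all stored numbers. Initially it is read off from the numerators and denominators of the input. Between consecutive choices, each new number is obtained from stored ones by a bounded number of operations. The distance $\delta$ of a careful swing is the least of several such numbers, so it is no exception.

Hence there is a constant $C$ such that every excluded value of the next choice has height less than $K^C$. Take $t=K^C$, which has height $K^C$ and so is not excluded. Then replace $K$ by a sufficiently large constant power of itself. This costs $O(1)$ multiplications per choice, and proves (b).

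\paragraph{Real input.}
Let $\Sigma\subset\R^{2d}$ consist of all positions that links have occupied so far between moves. It has $O(n)$ elements, and changes only by insertions. For an interval $I$, let $R(I)$ count the triples $(\sigma,j,t)$ in which $\sigma\in\Sigma$ and $t\in I$ is a root of the nonzero polynomial $g_j(\lambda,\sigma;\cdot)$.

Start with $I=[0,N)$, where $N=O(n)$ is a power of two large enough to ensure $R(I)<N$. Repeatedly pass to a half $I'$ of the interval with $R(I')<|I'|$. After $O(\log n)$ steps we reach an interval $[t,t+1)$ that contains no root, and we use this $t$.

It remains to evaluate $R(I)$. The contribution of $\sigma$ is a bounded integer. By quantifier elimination, it is determined by the signs of a fixed list of polynomials in $\sigma$, $\lambda$ and the endpoints of $I$. Following Yao and Yao~\cite{YY}, map $\sigma$ to the vector of its monomials of bounded degree, in some $\R^D$. The sign conditions become linear, so $R(I)$ is obtained from $O(1)$ simplex range counting queries.

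Matou\v sek's partition tree~\cite{Ma} answers such a query in $O(n^{1-1/D}\log^{O(1)}n)$ time, using $O(n)$ space and $O(n\log n)$ deterministic preprocessing. The logarithmic method~\cite{BS} supports the insertions at the cost of a further logarithmic factor. The total time is $O(n^{2-1/D}\log^{O(1)}n)$. This proves (c), and with it Theorem~\ref{t:time}.

\section{Linkages of Bounded Treewidth}
Put $k=d-2\ge2$, and consider a linkage of treewidth at most $k$. Its vertices are covered by {\em bags\/} $X_i$, indexed by the nodes of a tree $T$, such that each link lies in a bag and the bags containing any given vertex form a subtree. We may assume either that there is a single bag, of size at most $k+1$, or that all bags have size $k+1$ and adjacent bags share exactly $k$ vertices~\cite{Bo}. Since $k\ge2$, any two of the sets $X_i\cap X_j$ at the same node $i$, with $j$ adjacent to $i$, have a common vertex.

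\subsection{Panel Trees}
A {\em panel tree\/} in some $\R^D$ consists of a flat $B_i$, the {\em panel}, for each node of a tree, and a nonempty flat $F_{ij}\subset B_i\cap B_j$, the {\em hinge}, for each edge. We require that:
\begin{enumerate}
\item panels have dimension at most $k$, and hinges have dimension at most $k-1$;
\item any two hinges of the same panel intersect.
\end{enumerate}
A {\em placement\/} is a family of isometric embeddings $\varphi_i:B_i\to\R^d$ such that $\varphi_i=\varphi_j$ on $F_{ij}$.

The placements form a real algebraic set $M$, which we can describe by placing one panel at a time. A first panel of dimension $b$ is placed by a point and an orthonormal $b$-frame. A later panel of dimension $b$, attached along a hinge of dimension $f$, is placed by an orthonormal $(b-f)$-frame in the $(d-f)$-dimensional normal space of that hinge. These spaces of frames are connected, because $b<d$.

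So $M$ is an iterated fiber bundle, and is a connected real-analytic manifold. In particular a proper algebraic subset of $M$ has positive codimension. Restricting placements to a subtree, or to a smaller last panel, is a bundle projection, and taking preimages under it preserves codimension. All the subsets considered below are semialgebraic.

\begin{lemma}\label{l:codim}
Let $\sigma\subset B_i$ and $\tau\subset B_j$ be disjoint segments or points. The placements in which $\varphi_i(\sigma)$ meets $\varphi_j(\tau)$ form a set of codimension at least two in $M$.
\end{lemma}
\begin{pf}
We may restrict to the path of panels from $B_i$ to $B_j$. Rename them $B_1,\dots,B_m$, with hinge $F_i$ between $B_i$ and $B_{i+1}$, and use induction on $m$. For $m=1$ the set is empty.

For $m>1$, put $F=F_{m-1}$ and $f=\dim F$. Collisions of $\sigma$ with $\tau\cap F\subset B_{m-1}$ are covered by the induction hypothesis. It remains to treat $\tau\setminus F$. We may assume that this is nonempty and that $B_m=\aff(F\cup\tau)$, which has dimension $f+1$ or $f+2$.

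\medskip\noindent{\em Case 1: $\dim B_m=f+2$.}
Let $F^+$ be the flat spanned by $F$ and the direction of $\tau$. It is a hyperplane of $B_m$, and $\tau$ is parallel to it. Place $B_1,\dots,B_{m-1}$ and $F^+$ first. What remains is to choose a unit normal $y$ to the image of $F^+$, on a sphere of dimension $d-f-2\ge d-k=2$. The projection of $\tau$ to $F^+$ is not a point. By Lemma~\ref{l:cone}, at most two values of $y$ give a collision, so the codimension is at least two.

\medskip\noindent{\em Case 2: $\dim B_m=f+1$.}
Let $M'$ be the space of placements of $B_1,\dots,B_{m-1}$. Over each point of $M'$, what remains is to choose a unit normal $y$ to the image of $F$, on a sphere of dimension $k+1-f$. By Lemma~\ref{l:cone}, the values of $y$ giving a collision lie on a circle. This suffices if $f\le k-2$.

So let $f=k-1$. The sphere is now two-dimensional, and the colliding values of $y$ are finite in number unless $(*)$ holds. It is therefore enough to show that $(*)$ holds only on a subset of $M'$ of positive codimension.

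We may assume that $\tau$ projects to a single point $c_0\in F$, since otherwise $(*)$ never holds. Consider the algebraic condition on $\varphi\in M'$ that
\begin{equation}\label{e:proj}
\text{the projection of }\varphi_1(\sigma)\text{ to }\varphi_{m-1}(F)\text{ is the point }\varphi_{m-1}(c_0).
\end{equation}
If it fails somewhere on $M'$, we are done. Suppose then that it holds on all of $M'$.

Let $j$ be least such that $F_j=F_{j+1}=\dots=F_{m-1}$. Then $\varphi_j$ and $\varphi_{m-1}$ agree on $F$. We claim that
\[
\varphi_1(\sigma)\subset\varphi_j(B_j)\qquad\text{for every }\varphi\in M' .
\]
This is clear if $j=1$. If $j>1$, suppose that some point $a\in\varphi_1(\sigma)$ lies outside $E=\varphi_j(F_{j-1})$. Composing $\varphi_1,\dots,\varphi_{j-1}$ with any isometry that fixes $E$ pointwise gives another placement. Under these isometries $a$ sweeps out a full sphere in the directions normal to $E$. By (\ref{e:proj}), this whole sphere projects to one point of $\varphi_j(F)$. Hence every direction normal to $E$ is normal to $\varphi_j(F)$, so every direction of $F$ is a direction of $F_{j-1}$.

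The hinges $F=F_j$ and $F_{j-1}$ of $B_j$ intersect, so $F\subset F_{j-1}$. As $\dim F=k-1\ge\dim F_{j-1}$, they are equal, contrary to the choice of $j$. Thus $\varphi_1(\sigma)\subset E$, and the claim follows.

By the claim, the images of $\sigma$ and $F$ always span a flat of dimension at most $k=f+1$. So $(*)$ never holds.
\end{pf}

Let $r$ be a simple configuration of the linkage in $\R^D$. A panel tree on $T$ {\em carries\/} $r$ if $r(X_i)\subset B_i$ and $r(X_i\cap X_j)\subset F_{ij}$ for all nodes $i$ and edges $ij$. For example, the affine hulls of these point sets form a panel tree carrying $r$, which we call its {\em hull tree}.

A placement of a panel tree carrying $r$ induces a configuration in $\R^d$, by sending $v\in X_i$ to $\varphi_i(r(v))$. This is well defined because the bags containing $v$ form a subtree. It has the right lengths because each link lies in a bag. Call the placement {\em simple\/} if this configuration is.

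\begin{lemma}\label{l:conn}
If a panel tree carries a simple configuration, its simple placements form a nonempty path-connected set.
\end{lemma}
\begin{pf}
Apply Lemma~\ref{l:codim} to each pair of cells with no common vertex. The placements that are not simple form a closed semialgebraic set of codimension at least two. Its complement in the connected manifold $M$ is nonempty, open and connected~\cite[Ch.~IV]{HW}, and hence path-connected.
\end{pf}

\subsection{Changing the Shapes of the Panels}
Let $p$ and $q$ be simple configurations of the linkage in $\R^d$. Following~\cite{Al,BzC}, consider
\[
r_t=\left(\sqrt{1-t}\;p,\ \sqrt t\;q\right),\qquad 0\le t\le1 .
\]
Each $r_t$ is a configuration in $\R^{2d}$ with the correct lengths. It is simple, because one of its two projections to $\R^d$ is a nonzero multiple of $p$ or $q$. We use this motion as a guide for a motion in $\R^d$.

For $0<t<1$, let $P_t$ be the hull tree of $r_t$. These configurations are images of $r_{1/2}$ under invertible linear maps. So the panels and hinges of $P_t$ have constant dimensions, and vary continuously and semialgebraically with $t$.

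A semialgebraic curve in a compact Grassmannian has limits at its ends~\cite{BCR}. Thus the direction space of each panel and hinge converges as $t\to0$ and as $t\to1$. Each of these flats also contains a vertex of $r_t$, so the flat itself converges. The limits define panel trees $P_0$ and $P_1$ carrying $r_0$ and $r_1$, since dimensions and inclusions are preserved. They may be larger than the hull trees of $r_0$ and $r_1$. We now have a continuous family $P_t$, of constant dimensions, on all of $[0,1]$.

By Lemma~\ref{l:conn}, each $P_{t_0}$ has a simple placement. It extends continuously to placements of $P_t$ for $t$ near $t_0$. To see this, choose continuously varying orthonormal frames in the panels, adapted to their parent hinges. Keep the image of the first panel's frame fixed. For each later panel, adjust the image of its normal frame to the new position of its hinge by Gram--Schmidt. Simplicity is an open condition, so the extended placements are simple near $t_0$.

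By compactness, $[0,1]$ splits into finitely many closed intervals, each with a continuous family of simple placements. At a common endpoint $t$ of two intervals, Lemma~\ref{l:conn} joins the two placements of $P_t$. We obtain a motion through simple configurations in $\R^d$, from one induced by a placement of $P_0$ to one induced by a placement of $P_1$.

The placement of $P_0$ restricts to a simple placement of the hull tree of $r_0=(p,0)$. The configuration $p$ is induced by another simple placement of this hull tree. Lemma~\ref{l:conn} joins the two, and the same argument applies to $q$. Hence $p$ and $q$ are joined through simple configurations, which proves the first part of Theorem~\ref{t:width}.

\subsection{A Locked Linkage}
Take a nondegenerate simplex with $d-1$ vertices, spanning a flat $F$ of dimension $d-2$, and make all its edges links. Add four apexes, each linked to all vertices of the simplex. Choose the lengths so that each apex lies at unit distance from $F$ and projects to the centroid of the simplex. The bags consisting of the simplex and one apex show that the treewidth is $d-1$.

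In any configuration, the four apexes lie on a single circle in the plane normal to $F$ at the centroid. The configuration is simple exactly when they are distinct, for then the links at different apexes lie in different half-flats bounded by $F$. So their cyclic order, up to reversal, cannot change during a motion through simple configurations. The orders $1,2,3,4$ and $1,3,2,4$ therefore cannot be joined. This completes the proof of Theorem~\ref{t:width}.

\end{document}
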